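\documentclass[reqno]{amsart}
\usepackage{amssymb,tikz,hyperref}
\usepackage[a4paper, total={15cm, 23cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cZ{\mathcal{Z}}
\def\sA{\mathsf{A}}
\def\wt{\operatorname{wt}}
\def\one{\mathbf{1}}

\begin{document}

\title{Finitely Many Cone Types Do Not Imply Rational Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a right-angled Artin group and a finite symmetric generating set for which there are finitely many cone types, while the exponential growth rate is a transcendental number. Thus the language of all geodesics is regular, but the growth series is not rational, algebraic, or even D-finite, and there is no regular language of unique geodesic representatives. This disproves an implication which holds for Coxeter systems and hyperbolic groups, and which is often quoted for arbitrary groups. The construction rests on four conditions on a group element, any three of which can be tested by a finite state automaton reading a suitable geodesic, and whose conjunction is counted by a complete elliptic integral.
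\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group with a finite symmetric generating set $\Sigma$ and word length $\ell$. The \textit{cone type} of $g\in G$ is
$$
T(g)=\{h\in G\mid \ell(gh)=\ell(g)+\ell(h)\}.
$$
There are finitely many cone types precisely when the language of all geodesic words is regular, and the cone types are then the states of its minimal automaton (see \cite[\S1.8]{PY}). Finiteness was proved by Cannon~\cite{Can} for cocompact hyperbolic groups, and by Brink and Howlett~\cite{BH} for Coxeter systems. In the Coxeter case the minimal automaton is now well understood. Parkinson and Yau~\cite{PY} showed that every cone type has a unique shortest representative, and Przytycki and Yau~\cite{PrY} showed that the inverses of these representatives form a Garside shadow.

This paper concerns the purpose for which Cannon introduced cones, which was to prove the rationality of the \textit{growth series}
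$$
\mathsf{G}(z)=\sum_{g\in G}z^{\ell(g)}.
$$
The cone type automaton counts geodesic words. To count group elements one also needs the \textit{descents} of $g$, that is, the generators $s$ with $\ell(gs)<\ell(g)$. In a Coxeter system these are just the generators outside $T(g)$. In general, however, $T(g)$ does not separate the descents from the generators with $\ell(gs)=\ell(g)$.

The known rationality theorems obtain the missing information from a stronger hypothesis. Cannon's original equivalence of cones also records the edges joining elements of equal length, as do the \textit{extended cone types} of Grigorchuk and Kravaris~\cite[\S3]{GK}. Neumann and Shapiro~\cite[Proposition~4.2]{NS} assume the falsification by fellow traveller property, which Elder~\cite{Eld} proved to be strictly stronger than regularity of the geodesic language. Nevertheless, it is often stated that finitely many cone types alone yield rational growth (see, for example, \cite[\S4]{BBMZ} and \cite[\S1]{AL}), or a regular language of shortlex representatives (see \cite[Theorem~2.10]{Isa}).

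Our main result is that these statements are false, and that they fail already at the level of the \textit{growth rate}, the reciprocal of the radius of convergence of $\mathsf{G}(z)$. We write $F_n$ for the free group of rank~$n$.

\begin{thm1}\label{thm:main}
There are an integer $N$ and a finite symmetric generating set $\Sigma$ of the right-angled Artin group $G=(F_6\times\ZZ^9)*F_N$ such that
\begin{enumerate}
\item $(G,\Sigma)$ has finitely many cone types, and
\item the growth rate of $(G,\Sigma)$ is transcendental.
\end{enumerate}
\end{thm1}

The generating set is explicit, although large. The theorem has the following consequences (see Section~\ref{sec:proofs}). Recall that a power series is \textit{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients.

\begin{cor1}\label{cor:main}
Let $(G,\Sigma)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
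\item The geodesic growth series is rational, but the growth series is not D-finite. In particular the latter is neither rational nor algebraic.
\item No regular language of geodesic words maps bijectively onto $G$. In particular, the shortlex language is not regular for any ordering of $\Sigma$.
\item The words whose length exceeds the length of the element they represent by at most one do not form a regular language.
\item There are infinitely many extended cone types in the sense of \cite{GK}.
\end{enumerate}
\end{cor1}

Part (4) answers the question raised in \cite[\S3.5]{GK} of whether the weak and strong equivalences of cones defined there can differ in a Cayley graph. Part (3) is the first place where a failure can occur: if the geodesic language and the language in (3) are both regular, then the growth series is rational (see Proposition~\ref{prop:normalform}).

We now describe the proof. Most of the work takes place in a graph on which $H=F_6\times\ZZ^9$ acts freely with finitely many orbits. We encode this graph by its quotient, a finite graph with edges labelled by generators of $H$. For vertices $p,q$ of the quotient, $d(p,q;h)$ denotes the least length of a walk from $p$ to $q$ whose label represents $h$ (see Section~\ref{sec:graphs}). The following result combines Theorems~\ref{thm:regular} and~\ref{thm:series}.

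\begin{thm1}\label{thm:graph}
There is a finite labelled graph $X$, with distinguished vertices $\alpha\neq\omega$, whose geodesic walks form a regular language, and such that the series $\mathsf{F}_{pq}(z)=\sum_{h\in H}z^{d(p,q;h)}$ is rational unless $\{p,q\}=\{\alpha,\omega\}$. Moreover
$$
\mathsf{F}_{\alpha\omega}(z)+(1-z)z^{25}\sum_{n\geq 0}\binom{2n}{n}^2z^{10n}
$$
is rational.
\end{thm1}

In Section~\ref{sec:base} we define a submonoid $M\subseteq H$, four geodesic normal forms for $M$, and four subsets $A_1,\ldots,A_4$ of $M$. The $k$th normal form allows a finite state automaton to test membership of every $A_m$ with $m\neq k$. The graph $X$, built in Section~\ref{sec:X}, has a shortcut from $\alpha$ to $\omega$ exactly for the elements of
$$
(A_1\cap A_2)\cup(A_3\cap A_4).
$$
Both membership and non-membership of this set are certified by just two of the four tests, and this is what allows the geodesics to be regular. Counting the set, on the other hand, involves $A_1\cap A_2\cap A_3\cap A_4$, which produces the elliptic integral. The main difficulty is that geodesics must be regular between \textit{all} pairs of vertices of $X$, including the auxiliary ones. We arrange this by building $X$ in three layers, in such a way that a walk in an upper layer pays for each change of direction. In Section~\ref{sec:group} we assemble copies of the resulting graph into a Cayley graph, and apply a theorem of Schneider.

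Several ingredients have antecedents. Layers carrying different generators occur in the example of Cannon studied in~\cite{Eld}. The Boolean function above is a standard example whose degree exceeds its certificate complexity (see~\cite{BdW} for these notions). Transcendence of counting series was used by Flajolet~\cite{Fla} to prove inherent ambiguity of languages, and transcendence of a constant was used by Stoll~\cite{Sto} to exhibit transcendental growth series of higher Heisenberg groups.

Theorem~\ref{thm:main} is a statement about the pair $(G,\Sigma)$, and the standard generators of $G$ have rational growth. We do not know whether a group can have finitely many cone types for one generating set and irrational growth for all of them.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records the two external inputs, namely the usual counting argument for geodesics and Schneider's theorem. We refer to~\cite{Eps} for automata. We use freely that regular languages are closed under Boolean operations, concatenation, reversal, quotients, and images and preimages under finite state transducers, and that they have rational generating functions.

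\subsection{Defect and descents}

Let $H$ be a group with a finite symmetric generating set $S$, which may contain the identity. For $w\in S^*$ write $|w|$ for its length and $\overline w\in H$ for its \textit{value}. The \textit{defect} of $w$ is
$$
\delta(w)=|w|-\ell(\overline w).
$$
Let $\cL_k$ be the set of words of defect at most $k$, so that $\cL_0$ is the geodesic language. The next proposition is a version of the standard argument of \cite{Can,NS}.

\begin{prop}\label{prop:normalform}
If $\cL_0$ and $\cL_1$ are regular, then some regular language $\cN\subseteq\cL_0$ maps bijectively onto $H$. In particular the growth series is rational.
\end{prop}

\begin{proof}
For $w\in\cL_0$, a generator $s$ is a descent of $\overline w$ if and only if $ws\notin\cL_1$. Order $S$, and let $\cN$ consist of the words $s_1\cdots s_n\in\cL_0$ such that $s_j^{-1}$ is the least descent of $s_1\cdots s_j$ for every $j$. This condition can be checked by running automata for $\cL_0$ and $\cL_1$ in parallel. By induction on length, every element has exactly one representative in $\cN$.
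\end{proof}

If the Cayley graph is bipartite, as it is for a Coxeter system, then $\cL_1=\cL_0$. So in that case finitely many cone types do imply rational growth.

\subsection{Labelled graphs}\label{sec:graphs}

An \textit{$S$-graph} is a finite directed graph $\Gamma$, with loops and multiple edges allowed, whose edges are labelled by elements of $S$. A \textit{step} is an edge together with a direction of travel. A forward step carries the label of the edge, and a backward step carries its inverse. A \textit{walk} $\gamma$ is a sequence of consecutive steps. It has a length $|\gamma|$, a \textit{word} in $S^*$, and a \textit{value} in $H$. A walk is \textit{directed} if all its steps are forward, and \textit{straight} if either it or its reverse is directed. We regard sets of walks as languages over the finite alphabet of steps.

For vertices $p,q$ and $h\in H$, let $d_\Gamma(p,q;h)$ be the least length of a walk from $p$ to $q$ with value $h$. Walks attaining this minimum are called \textit{geodesic}. Clearly
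$$
d_\Gamma(p,q;h)=d_\Gamma(q,p;h^{-1})\geq\ell(h).
$$
Geometrically, $d_\Gamma(p,q;h)$ is the distance from $(1,p)$ to $(h,q)$ in the \textit{lift} of $\Gamma$. This is the undirected graph with vertices $(g,p)$, for $g\in H$ and $p$ a vertex of $\Gamma$, in which $(g,p)$ is joined to $(gs,q)$ for each edge from $p$ to $q$ labelled $s$.

\subsection{Elliptic integrals}

Schneider~\cite{Sch} proved that if $\varpi$ is a nonzero period of a Weierstrass function with algebraic invariants, then $\varpi/\pi$ is transcendental (see also~\cite{Wal}). For algebraic $0<\kappa<1$, the Weierstrass function whose half-period values satisfy $e_1-e_3=1$ and $e_2-e_3=\kappa^2$ has algebraic invariants, and has the period $2K(\kappa)=\pi\sum_{n}\binom{2n}{n}^2(\kappa^2/16)^n$. So we have the following.

\begin{thm}[Schneider]\label{thm:schneider}
If $x$ is algebraic and $0<x<1/16$, then $\sum_{n\geq0}\binom{2n}{n}^2x^n$ is transcendental.
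\end{thm}

\section{The group $F_6\times\ZZ^9$}\label{sec:base}

In this section we choose generators for $H=F_6\times\ZZ^9$. In Section~\ref{sec:length} we compute the word length, and in Section~\ref{sec:tame} we describe some subsets of $H$ that can be recognised from any nearly geodesic word. Section~\ref{sec:views} introduces the sets $A_1,\ldots,A_4$, for which we will need particular geodesics.

\subsection{Word length}\label{sec:length}

Let $F$ be the free group on $\sA=\{a_{00},a_{01},a_{10},a_{11},\#,c\}$. Assign \textit{weights} in $\ZZ^3$ by
$$
\wt(a_{bb'})=(1,b,b'),\qquad \wt(\#)=\wt(c)=(0,0,0),
$$
and extend $\wt$ additively to positive words. Let $H=F\times(\ZZ^3)^3$. We write its elements as $(u,x)$, where $x=(\mathbf{x}_1,\mathbf{x}_2,\mathbf{x}_3)$ has three \textit{blocks} $\mathbf{x}_j\in\ZZ^3$. The nine coordinates $x_i$ of $x$ are indexed by pairs $i=(j,r)$, meaning the $r$th entry of the $j$th block. For $i=(j,r)$ let $\wt_i$ denote the $r$th entry of $\wt$.

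Put
\begin{align*}
S_+&=\{(a,v)\mid a\in\sA\text{ and }0\leq v_i\leq\wt_i(a)\text{ for all }i\},\\
S_0&=\{(1,v)\mid -1\leq v_i\leq 1\text{ for all }i\},
\end{align*}
and let $S=S_+\cup S_+^{-1}\cup S_0$. Note that $1\in S$. We abbreviate $(c,0)\in S_+$ to $c$. Until Section~\ref{sec:group}, $\ell$ denotes length with respect to $S$. The monoid generated by $S_+$ is
$$
M=\{(u,x)\mid u\in\sA^*\text{ and }0\leq x_i\leq\wt_i(u)\text{ for all }i\},
$$
and we have $M\cap M^{-1}=\{1\}$.

For $u\in F$ let $|u|$ be its reduced length. Let $\wt_i^+(u)$ be the sum of $\wt_i(a)$ over the letters $a\in\sA$ in the reduced word for $u$, and let $\wt_i^-(u)$ be the corresponding sum over its letters $a^{-1}$. Let $\mathcal{F}$ be the set of nineteen functions
$$
f_0(u,x)=|u|,\qquad f_i^{\pm}(u,x)=|u|\pm x_i-\wt_i^{\pm}(u).
$$
We say that $s\in S$ \textit{cancels} at $(u,x)$ if right multiplication by $s$ shortens $u$.

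\begin{lem}\label{lem:length}
Let $f\in\mathcal{F}$, $h\in H$ and $s\in S$. The difference $f(hs)-f(h)$ depends only on $f$, on $s$, and on whether $s$ cancels at $h$. It is at most $1$, and it is at most $0$ if $s$ cancels. Moreover
$$
\ell(h)=\max_{f\in\mathcal{F}}f(h).
$$
In particular $\ell(u,x)=|u|$ for $(u,x)\in M$.
\end{lem}

\begin{proof}
The statements about differences are clear for $s\in S_0$. For $s=(a,v)\in S_+$ the changes in $(f_0,f_i^+,f_i^-)$ are
$$
(1,\;1+v_i-\wt_i(a),\;1-v_i)\qquad\text{or}\qquad(-1,\;v_i-1,\;\wt_i(a)-v_i-1),
$$
the second occurring when $s$ cancels. The entries of the first triple lie in $\{0,1\}$, and those of the second lie in $\{-1,0\}$. The case $s\in S_+^{-1}$ follows, since $s$ cancels at $h$ exactly when $s^{-1}$ does not cancel at $hs$.

Thus $\ell\geq\max f$. Conversely, using one generator for each letter of $u$ we reach every $(u,x')$ with $-\wt_i^-(u)\leq x_i'\leq\wt_i^+(u)$ for all $i$. From the nearest such point, $\max f(u,x)-|u|$ elements of $S_0$ suffice to reach $(u,x)$.
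\end{proof}

\subsection{Tame sets}\label{sec:tame}

\begin{defn}
A subset $D\subseteq H$ is \textit{tame} if the language $\{w\in S^*\mid\delta(w)=k,\ \overline w\in D\}$ is regular for every $k\geq0$.
\end{defn}

\begin{prop}\label{prop:tame}
\leavevmode
\begin{enumerate}
\item The set $\{h\mid f(h)=\ell(h)\}$ is tame for each $f\in\mathcal{F}$. If $\mathcal K$ is a regular language of reduced words in $F$, then $\{(u,x)\mid u\in\mathcal K\}$ is tame. In particular $H$ is tame.
\item Finite sets are tame. The class of tame sets is closed under Boolean operations, inversion, and left and right translation.
\item If $D$ is tame then $\sum_{h\in D}z^{\ell(h)}$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $k$. As a word $w$ is read from left to right, consider the nineteen \textit{slacks} $|w|-f(\overline w)$. By Lemma~\ref{lem:length} they never decrease, each cancellation increases all of them, and their minimum is $\delta(w)$. So a word of defect $k$ involves at most $k$ cancellations.

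An automaton can therefore proceed as follows. It stores each slack, truncated at $k+1$, and the number of cancellations so far, and it rejects at the $(k+1)$st cancellation. It treats the reduced word for the $F$-component as a stack, recording with each letter the state reached there by a deterministic automaton for $\mathcal K$, and it retains at most the top $k+1$ entries. After $j\leq k$ cancellations it still knows either the whole stack or at least its top $k+1-j$ entries. So it can always decide whether the next letter cancels, and hence update the slacks. At the end it knows whether $\delta(w)=k$. If so, it knows whether the $F$-component lies in $\mathcal K$, and which slacks equal $k$, that is, which $f$ satisfy $f(\overline w)=\ell(\overline w)$.

(2) Only finitely many words have a given value and defect. Boolean operations are clear since $H$ is tame, and inversion follows by reversing words and inverting their letters. For translation, let $w_1,w_2$ be fixed words for $g_1^{-1},g_2^{-1}$. Then $\overline w\in g_1Dg_2$ if and only if $w_1ww_2$ has value in $D$, and $\delta(w_1ww_2)\leq\delta(w)+2|w_1|+2|w_2|$. So among the words of defect $k$, those with value in $g_1Dg_2$ are cut out by a quotient of a regular language.

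(3) Intersect the language $\cN$ of Proposition~\ref{prop:normalform} with the regular language of geodesics having value in $D$.
\end{proof}

For $\sigma,\tau\in\{0,1\}^9$ define
$$
M_{\sigma\tau}=\{(u,x)\in M\mid x_i=\sigma_i\wt_i(u)\text{ whenever }\sigma_i=\tau_i\}.
$$
We will pad words with the letter $c$. Let $\theta:S_+^*\to S_+^*$ be the homomorphism with $\theta(s)=c^2sc^2$. It induces an injective map $\theta:M\to M$, with $\ell(\theta(g))=5\ell(g)$.

\begin{lem}\label{lem:faces}
The sets $\theta(M)$ and $\theta(M_{\sigma\tau})$ are tame.
\end{lem}

\begin{proof}
Since $\wt(c)=0$, the set $\theta(M)$ is defined by the conditions $u\in(c^2\sA c^2)^*$ and $f_0=\ell$. Within it, $x_i=0$ is equivalent to $f_i^-=\ell$, and $x_i=\wt_i(u)$ is equivalent to $f_i^+=\ell$. Now apply Proposition~\ref{prop:tame}.
\end{proof}

\subsection{Four normal forms and four tests}\label{sec:views}

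Let $w=(b_1,v^1)\cdots(b_n,v^n)\in S_+^*$. For each coordinate $i$, consider the sequence of bits $v^t_i$, where $t$ runs through the positions with $\wt_i(b_t)=1$. Call $i$ \textit{early} in $w$ if this sequence is non-increasing, and \textit{late} in $w$ if it is non-decreasing.

\begin{defn}
Let $k\in\{1,2,3,4\}$. A word in $S_+^*$ is \textit{$k$-sorted} if all coordinates in the blocks $j<k$ are early, and all coordinates in the blocks $j\geq k$ are late. A set $E\subseteq M$ is \textit{$k$-visible} if the $k$-sorted words with value in $E$ form a regular language.
\end{defn}

Every $(u,x)\in M$ has exactly one $k$-sorted representative, because $u$ determines the relevant positions and $x_i$ determines how many of them carry the bit $1$. The $k$-sorted words form a regular language, and so the $k$-visible sets form a Boolean algebra of subsets of $M$. If $E$ is $k$-visible for some $k$, then $\sum_{g\in E}z^{\ell(g)}$ is rational.

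\begin{exa}
Let $u=a_{00}a_{11}\#a_{10}$, let $i=(j,1)$, and suppose that $x_i=2$. The $i$th coordinates of the four letters in the $k$-sorted word for $(u,x)$ are $1,1,0,0$ if $j<k$, and $0,1,0,1$ if $j\geq k$.
\end{exa}

Call $u\in\sA^*$ \textit{marked} if $u=u'\#u''$, where $u'$ and $u''$ are words in the letters $a_{bb'}$. Define subsets of $M$ by
\begin{align*}
A_1&=\{u\text{ is marked and }\wt(u')=\mathbf{x}_1\},&A_2&=\{\mathbf{x}_1=\mathbf{x}_2\},\\
A_3&=\{\mathbf{x}_2=\mathbf{x}_3\},&A_4&=\{u\text{ is marked and }\mathbf{x}_3=\wt(u'')\},
\end{align*}
and put $R_1=A_1\cap A_2$ and $R_2=A_3\cap A_4$.

\begin{prop}\label{prop:tests}
The set $A_m$ is $k$-visible whenever $m\neq k$. Moreover
$$
\sum_{g\in R_1\cap R_2}z^{\ell(g)}=\sum_{n\geq0}\binom{2n}{n}^2z^{2n+1}.
$$
\end{prop}

\begin{proof}
Let $w$ be $k$-sorted. If $k\neq1$ then the first block is early. So $\overline w\in A_1$ if and only if $u$ is marked, the first block of each letter $(a,v)$ before $\#$ equals $\wt(a)$, and the first block of each later letter is zero. This is a regular condition. If $k\neq4$ then the third block is late, and $A_4$ is treated symmetrically. If $m\in\{2,3\}$ and $k\neq m$, then the blocks $m-1$ and $m$ are both early or both late. So $\overline w\in A_m$ if and only if these two blocks agree in every letter of $w$.

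An element of $R_1\cap R_2$ is determined by a pair $(u',u'')$ with $\wt(u')=\wt(u'')$, and every such pair occurs. The words $u'$ and $u''$ have a common length $n$. Their sequences of first subscripts contain equally many $1$'s, which gives $\sum_j\binom{n}{j}^2=\binom{2n}{n}$ possibilities, and the same holds independently for the second subscripts.
\end{proof}

We will use six \textit{channels}, each specified by a set $E\subseteq M$ and an index $k$. They are arranged in two \textit{families} $\nu=1,2$, each consisting of one \textit{main} channel and two \textit{side} channels:
$$
\begin{array}{c|c|c|c}
(E,k)&\text{main}&\text{side}&\text{side}\\ \hline
\nu=1&(R_1,\,3)&(M\backslash A_1,\,2)&(M\backslash A_2,\,1)\\
\nu=2&(R_2,\,2)&(M\backslash A_3,\,4)&(M\backslash A_4,\,3)
\end{array}
$$
By Proposition~\ref{prop:tests} this table has the following properties.
\begin{enumerate}
\item[(C1)] The sets of the two side channels of family $\nu$ have union $M\backslash R_\nu$.
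\item[(C2)] The set of each channel is visible for the index of that channel, and also for the index of the main channel in its family.
\item[(C3)] The set $R_{3-\nu}$ is visible for the index of each side channel of family $\nu$.
\end{enumerate}

\section{A labelled graph with regular geodesics}\label{sec:X}

In this section we prove Theorem~\ref{thm:graph}. The graph $X$ has three layers $B$, $\Lambda$ and $Z$, each attached to the one below by the operation described in Section~\ref{sec:cylinders}. The bottom layer reads all words, the middle layer reads sorted words, and the top layer reads those sorted words which pass a test.

\subsection{Cylinders}\label{sec:cylinders}

\begin{defn}
A label preserving morphism $\rho:\Gamma'\to\Gamma$ of $S$-graphs is \textit{smooth} if, at each vertex of $\Gamma'$, all outgoing edges have the same image and all incoming edges have the same image. The \textit{cylinder} $C$ of $\rho$ is the disjoint union of $\Gamma'$ and $\Gamma$, together with an edge labelled $1$ from $p$ to $\rho p$ for each vertex $p$ of $\Gamma'$. These new edges are the \textit{rungs}.
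\end{defn}

The terminology is borrowed from train tracks. Extend $\rho$ by the identity on $\Gamma$, and apply it to walks in $C$ by deleting the rungs. We assume that $d_\Gamma$ is everywhere finite. The \textit{excess} of a walk $\gamma$ in $C$ from $p$ to $q$ with value $h$ is
$$
|\gamma|-d_\Gamma(\rho p,\rho q;h).
$$

\begin{lem}\label{lem:cylinder}
Let $C$ be the cylinder of a smooth morphism $\rho:\Gamma'\to\Gamma$.
\begin{enumerate}
\item If exactly $n$ of the two vertices $p,q$ lie in $\Gamma'$, where $n\leq1$, then $d_C(p,q;h)=d_\Gamma(\rho p,\rho q;h)+n$.
\item Let $\gamma$ be a walk between vertices $p,q$ of $\Gamma'$ which is not a straight walk in $\Gamma'$. Then $\gamma$ has excess at least $2$. Moreover, a finite state transducer converts each such $\gamma$ of excess $2$ into a geodesic $\gamma^\flat$ of $\Gamma$ from $\rho p$ to $\rho q$ with the same value.
\item If $p,q\in\Gamma'$ then $d_C(p,q;h)$ is the minimum of $d_\Gamma(\rho p,\rho q;h)+2$ and the lengths of the straight walks in $\Gamma'$ from $p$ to $q$ with value $h$.
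\end{enumerate}
\end{lem}

\begin{proof}
The walk $\rho(\gamma)$ has the same value as $\gamma$, and is shorter by the number of rungs in $\gamma$. This gives (1). In (2), if $\gamma$ contains a rung then it contains at least two, and we set $\gamma^\flat=\rho(\gamma)$. Otherwise $\gamma$ has two consecutive steps of which one is forward and the other backward. Their edges are both incoming, or both outgoing, at the vertex between them. By smoothness the images of these two steps are mutually inverse. Let $\gamma^\flat$ be $\rho(\gamma)$ with the first such pair deleted. In both cases $|\gamma^\flat|\leq|\gamma|-2$, which proves (2). Part (3) follows.
\end{proof}

\subsection{The two lower layers}

Let $B$ be the $S$-graph with a single vertex $o$ and one loop for each $s\in S$. Thus $d_B(o,o;h)=\ell(h)$.

We next define a nondeterministic automaton $\cA$, whose transitions are labelled by elements of $S$ or by the empty word $\varepsilon$ (see Figure~\ref{fig:automaton}). It has states $\alpha,\alpha_1,\alpha_2,\omega_1,\omega_2,\omega$, and transitions $\alpha\to\alpha_\nu$ and $\omega_\nu\to\omega$ labelled $\varepsilon$. For each of the six channels, of family $\nu$ and index $k$ say, we add a separate copy of the following states and transitions.
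\begin{itemize}
\item The states are the vectors $\sigma\in\{0,1\}^9$ and one further state $*$. Write $\sigma\leq\tau$ if $\sigma_i\geq\tau_i$ for all $i$ in the blocks $j<k$, and $\sigma_i\leq\tau_i$ for all $i$ in the blocks $j\geq k$.
\item For all $\sigma\leq\tau$ and $a\in\sA$ there is a transition $\sigma\to\tau$ labelled $a[\tau]=(a,(\tau_i\wt_i(a))_i)\in S_+$.
\item There is an \textit{entry} transition from $\alpha_\nu$ to the least vector. Its label is $\varepsilon$ for a main channel, and is the generator $1\in S$ for a side channel.
\item There are transitions $\sigma\to*$ for all $\sigma$, and a transition $*\to\omega_\nu$, all labelled $\varepsilon$.
\end{itemize}
The words read between the least vector and $*$ are precisely the $k$-sorted words. Similarly, for $\sigma\leq\tau$, the values of the nonempty paths from $\sigma$ to $\tau$ form the set
\begin{equation}\label{eq:faces}
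\bigcup_{a\in\sA}M_{\sigma\tau}\,a[\tau].
\end{equation}
Indeed, before the last transition each coordinate with $\sigma_i=\tau_i$ is constant, while each other coordinate changes once, at a time which can be chosen freely and independently of the others.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,yscale=0.7]
\node (a) at (0,0) {$\alpha$};
\node (a1) at (1.6,1.7) {$\alpha_1$};
\node (a2) at (1.6,-1.7) {$\alpha_2$};
\node (o1) at (8.4,1.7) {$\omega_1$};
\node (o2) at (8.4,-1.7) {$\omega_2$};
\node (o) at (10,0) {$\omega$};
\node[draw] (c1) at (5,2.8) {$(M\backslash A_1,2)$};
\node[draw] (c2) at (5,1.7) {$(R_1,3)$};
\node[draw] (c3) at (5,0.6) {$(M\backslash A_2,1)$};
\node[draw] (c4) at (5,-0.6) {$(M\backslash A_3,4)$};
\node[draw] (c5) at (5,-1.7) {$(R_2,2)$};
\node[draw] (c6) at (5,-2.8) {$(M\backslash A_4,3)$};
\draw[->] (a)--(a1); \draw[->] (a)--(a2);
\draw[->] (o1)--(o); \draw[->] (o2)--(o);
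\draw[->] (a1)--node[above]{$1$}(c1.west);
\draw[->] (a1)--(c2.west);
\draw[->] (a1)--node[below]{$1$}(c3.west);
\draw[->] (a2)--node[above]{$1$}(c4.west);
\draw[->] (a2)--(c5.west);
\draw[->] (a2)--node[below]{$1$}(c6.west);
\foreach \j in {1,2,3} \draw[->] (c\j.east)--(o1);
\foreach \j in {4,5,6} \draw[->] (c\j.east)--(o2);
\end{tikzpicture}
\caption{The arrangement of the six channels}\label{fig:automaton}
\end{figure}

The $S$-graph $\Lambda$ is obtained from $\cA$ as follows. Replace each state $p$ by a directed path $p^-\to p\to p^+$ with both edges labelled $c$, omitting $\alpha^-$ and $\omega^+$. Replace each transition $p\to q$ with label $\mu$ by a directed path from $p^+$ to $q^-$ with word $c\mu c$. Thus such a transition now corresponds to a walk from $p$ to $q$ with word $c^2\mu c^2$. The four edges labelled $1$ are called \textit{idle}.

In $\Lambda$, a \textit{channel} will mean the corresponding set of vertices lying strictly between $\alpha_\nu^+$ and $\omega_\nu^-$. The remaining vertices form two trees, the \textit{source tree} containing $\alpha$ and the \textit{sink tree} containing $\omega$. The words of the directed walks from $\alpha$ to $\omega$ through a channel of index $k$ are
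\begin{equation}\label{eq:through}
c^8\,\theta(w)\,c^{12}\quad\text{(main channel)},\qquad c^6\,1\,c^2\,\theta(w)\,c^{12}\quad\text{(side channel)},
\end{equation}
where $w$ runs through all $k$-sorted words.

\begin{lem}\label{lem:Lambda}
Let $p,q$ be vertices of $\Lambda$, and consider the directed walks from $p$ to $q$.
\begin{enumerate}
\item Each has value $h\in M$, contains $j\leq1$ idle edges, and has length $\ell(h)+j$.
\item For each $j$, the values of those with $j$ idle edges form a tame set.
\item Two of them with the same value have the same word, unless they meet different channels.
\item If $p$ is in the source tree and $q$ is in the sink tree, then each of them has the same value as one with no idle edge. In all other cases they all have the same number of idle edges.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All labels lie in $S_+\cup\{1\}$, and a directed walk enters at most one channel, at most once.

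(2) Apart from finitely many exceptions, such a walk consists of one of finitely many initial segments, a walk between two vectors $\sigma\leq\tau$ of a channel, and one of finitely many terminal segments. The middle part is arbitrary and has no idle edge. By~\eqref{eq:faces} the set in question is a finite union of points and translates of sets $\theta(M_{\sigma\tau})$. It is tame by Lemma~\ref{lem:faces} and Proposition~\ref{prop:tame}.

(3) If one walk meets no channel, then it lies in one of the two trees and is the only directed walk from $p$ to $q$. If both meet the same channel, extend them by a common initial segment and a common terminal segment to walks from $\alpha$ to $\omega$. The extensions have the same word, by~\eqref{eq:through} and the uniqueness of sorted representatives.

(4) In the first case, replace the channel used by the main channel of its family, and re-sort the word $w$ accordingly. Otherwise either there is at most one walk, or one of $p,q$ lies in a channel and no other channel is met. The entry path is the only way into that channel, and no directed walk returns to it. So $p$ and $q$ determine whether its idle edge, if it has one, is crossed.
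\end{proof}

Whenever a vertex of $\Lambda$ has several outgoing edges, or several incoming edges, these are all labelled $c$. Hence the label preserving morphism $\Lambda\to B$ is smooth. Let $Y$ be its cylinder.

\begin{lem}\label{lem:Y}
Let $p,q$ be vertices of $Y$.
\begin{enumerate}
\item The function $h\mapsto d_Y(p,q;h)-\ell(h)$ takes values in $\{0,1,2\}$, and its level sets are tame.
\item Suppose that $p,q\in\Lambda$, and let $D$ be the set of values $h\neq1$ of directed walks in $\Lambda$ from $p$ to $q$. Every geodesic of $Y$ from $p$ to $q$ with value in $D$ is a directed walk in $\Lambda$, and the function in $(1)$ is constant on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:cylinder}, Lemma~\ref{lem:Lambda}(1) and (2), and the closure properties of tame sets. A geodesic as in (2) has length at most $\ell(h)+1$, so by Lemma~\ref{lem:cylinder}(2) it is a straight walk in $\Lambda$. Since $h\notin M^{-1}$, it is directed. The last claim now follows from Lemma~\ref{lem:Lambda}(4).
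\end{proof}

\subsection{The top layer}

For each channel $(E,k)$, property (C2) provides a complete deterministic automaton over $S_+$ accepting the $k$-sorted words with value in $E$. Let $\cZ$ be obtained from $\cA$ by running this automaton alongside the channel. Explicitly, the vector states become pairs $(\sigma,y)$, with $y$ a state of the deterministic automaton, and a transition with label $s$ updates $y$ by reading $s$. The entry transition leads to the least vector paired with the start state. There is a transition $(\sigma,y)\to*$ only when $y$ is an accept state. Everything else is unchanged, and forgetting $y$ defines a morphism $\cZ\to\cA$.

Let $Z$ be the $S$-graph obtained from $\cZ$ by replacing each transition with label $\mu$ by a directed path with word $c^2\mu c^2$. In contrast to the construction of $\Lambda$, these paths share only their endpoints. If the transition lies over a transition $p\to q$ of $\cA$, we map its path onto the corresponding walk
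$$
p\to p^+\to\cdots\to q^-\to q
$$
in $\Lambda$. This defines a label preserving morphism $\rho:Z\to\Lambda\subseteq Y$. At a state of $\cZ$ lying over $p$, all outgoing edges map to $p\to p^+$ and all incoming edges map to $p^-\to p$. Every other vertex of $Z$ has one incoming and one outgoing edge. So $\rho$ is smooth.

\begin{defn}
Let $X$ be the cylinder of $\rho:Z\to Y$. Write $d=d_X$. From now on $\alpha,\alpha_\nu,\omega_\nu,\omega$ denote the vertices of $Z$ with these names, and rungs and excess refer to this cylinder.
\end{defn}

For a channel $\beta$ of family $\nu$, the \textit{branch} $\beta$ is the corresponding set of vertices of $Z$ lying strictly between $\alpha_\nu$ and $\omega_\nu$. Thus it consists of the states coming from $\beta$ and the interior vertices of the paths replacing its transitions. It has a unique first vertex $\alpha_\beta$, adjacent to $\alpha_\nu$, and a unique last vertex $\omega_\beta$, adjacent to $\omega_\nu$. These two vertices map into the source tree and the sink tree of $\Lambda$ respectively, and all other vertices of the branch map into the channel $\beta$. The vertices of $Z$ outside the branches again form a source tree and a sink tree. We call $(p,q)$ a \textit{spanning pair} if $p$ is in the source tree of $Z$ and $q$ is in its sink tree.

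For $p,q\in Z$ let $D(p,q)$ be the set of values of the directed walks in $Z$ from $p$ to $q$.

\begin{lem}\label{lem:Z}
Let $p,q\in Z$ with $D(p,q)\neq\emptyset$.
\begin{enumerate}
\item If $(p,q)$ is not spanning, then all directed walks from $p$ to $q$ have the same number of idle edges, and their words are determined by their values.
\item If $(p,q)$ is spanning, then $D(p,q)=c^a\theta(M)c^b$ for some $a,b\geq0$. The values of the directed walks with no idle edge form the set $c^a\theta(R)c^b$. Here $R=R_1\cup R_2$ if $(p,q)=(\alpha,\omega)$. Otherwise all these directed walks use a single family $\nu$, and $R=R_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the walks all meet the same branch, or there is just one walk and it meets none. The number of idle edges is then determined as in the proof of Lemma~\ref{lem:Lambda}(4), and Lemma~\ref{lem:Lambda}(3) applies to the images of the walks. For (2), the directed walks from $\alpha$ to $\omega$ through a branch $(E,k)$ have the words~\eqref{eq:through} with $\overline w\in E$. Now use (C1), and note that $\alpha$ and $\omega$ are the only vertices of the two trees that belong to both families.
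\end{proof}

\subsection{Regularity of geodesics}

The next lemma says that a geodesic in the lower layers can detect whether the top layer offers a shortcut. It is the reason for the presence of the middle layer.

\begin{lem}\label{lem:key}
For all $p,q\in Z$, the geodesics of $Y$ from $\rho p$ to $\rho q$ with value in $D(p,q)$ form a regular language.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Y}(1), the geodesics from $\rho p$ to $\rho q$ with value in any given tame set form a regular language. This deals with the case where $D(p,q)$ is finite and, by Lemmas~\ref{lem:Z}(2) and~\ref{lem:faces}, with spanning pairs. So assume that $D(p,q)$ is infinite and that one of $p,q$ lies in a branch $\beta=(E,k)$, of family $\nu$.

We may ignore the finitely many geodesics with value $1$. Let $\eta$ be a geodesic from $\rho p$ to $\rho q$ with value $h\in D(p,q)\backslash\{1\}$. By Lemma~\ref{lem:Y}(2), $\eta$ is a directed walk in $\Lambda$. We will find a regular language, depending only on $p$ and $q$, which contains the word of $\eta$ and all of whose words have value in $D(p,q)$. This suffices.

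Suppose first that $\rho p$ or $\rho q$ lies in the channel $\beta$. Choose a directed walk $\gamma$ in $Z$ from $p$ to $q$ with value $h$. Both $\eta$ and $\rho(\gamma)$ meet the channel $\beta$, so they have the same word by Lemma~\ref{lem:Lambda}(3). Hence the language of words of directed walks in $Z$ from $p$ to $q$ is as required.

Otherwise $p$ is $\alpha_\beta$ or lies in the source tree, and $q$ is $\omega_\beta$ or lies in the sink tree. Therefore $D(p,q)=c^a\theta(E)c^b$ for some $a,b\geq0$. Since $p=\alpha_\beta$ or $q=\omega_\beta$, the walk $\eta$ passes through a channel of family $\nu$. Being geodesic, it has no idle edge by Lemma~\ref{lem:Lambda}(4), so it passes through the main channel. Let $k'$ be the index of that channel. The word of $\eta$ lies in
$$
\{c^a\theta(w)c^b\mid w\text{ is $k'$-sorted and }\overline w\in E\},
$$
and this language is regular by (C2).
\end{proof}

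\begin{thm}\label{thm:regular}
The geodesic walks of $X$ form a regular language.
\end{thm}

\begin{proof}
It is enough to consider walks $\gamma$ with fixed endpoints $p$ and $q$. If $\gamma$ has word $w$ and value $h$, then its excess is
$$
\delta(w)-\big(d_Y(\rho p,\rho q;h)-\ell(h)\big).
$$
By Lemma~\ref{lem:Y}(1), the walks of any given excess therefore form a regular language. If $p$ or $q$ lies in $Y$, then the geodesics are the walks of one particular excess, by Lemma~\ref{lem:cylinder}(1), and we are done.

Let $p,q\in Z$. A straight walk in $Z$ has length at most $\ell(h)+1$, and hence excess at most $1$. Together with Lemma~\ref{lem:cylinder}(2), this shows that the walks of excess at most $1$ are exactly the straight walks in $Z$. Walks of excess $0$ are geodesic, and walks of excess at least $3$ are not. Two cases remain.

\textit{Excess $2$.} Such a walk $\gamma$ is geodesic if and only if there is no straight walk in $Z$ with the same endpoints and value, that is, if and only if
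$$
h\notin D(p,q)\quad\text{and}\quad h^{-1}\notin D(q,p).
$$
The geodesic $\gamma^\flat$ of Lemma~\ref{lem:cylinder}(2) also has value $h$. By Lemma~\ref{lem:key}, applied to $\gamma^\flat$ and to its reverse, the displayed condition is a regular condition on $\gamma^\flat$. It is therefore a regular condition on $\gamma$.

\textit{Excess $1$.} After reversing if necessary, we may assume that $\gamma$ is a directed walk in $Z$. Suppose that it is not geodesic, and let $\gamma'$ be a shorter walk with the same endpoints and value. Then $\gamma'$ is a straight walk in $Z$, and
$$
\ell(h)\leq|\gamma'|<|\gamma|\leq\ell(h)+1.
$$
So $\gamma$ has an idle edge and $\gamma'$ does not. We have $h\neq1$, because an idle edge is not a loop. Hence $h\notin M^{-1}$ and $\gamma'$ is directed.

By Lemma~\ref{lem:Z}(1) the pair $(p,q)$ is spanning. Write $h=c^a\theta(g)c^b$. The walk $\gamma$ passes through a side branch, of family $\nu$ say, and so $g\notin R_\nu$ by (C1). Lemma~\ref{lem:Z}(2) now forces $(p,q)=(\alpha,\omega)$ and $g\in R_{3-\nu}$. Conversely, if these two conditions hold then the main branch of the other family provides a shorter walk.

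Thus the directed walks of excess $1$ that fail to be geodesic are precisely those which run from $\alpha$ to $\omega$ through a side branch of some family $\nu$, and for which the sorted word $w$ in~\eqref{eq:through} has value in $R_{3-\nu}$. These form a regular language by (C3).
\end{proof}

\subsection{The distance series}

Recall that $\mathsf{F}_{pq}(z)=\sum_{h\in H}z^{d(p,q;h)}$, and note that $\mathsf{F}_{pq}=\mathsf{F}_{qp}$.

\begin{thm}\label{thm:series}
If $\{p,q\}\neq\{\alpha,\omega\}$ then $\mathsf{F}_{pq}(z)\in\QQ(z)$. Moreover
$$
\mathsf{F}_{\alpha\omega}(z)+(1-z)z^{25}\sum_{n\geq0}\binom{2n}{n}^2z^{10n}\in\QQ(z).
$$
\end{thm}

\begin{proof}
Write $\equiv$ for congruence modulo $\QQ(z)$. By Lemma~\ref{lem:Y}(1) and Proposition~\ref{prop:tame}(3), each series $\sum_hz^{d_Y(\rho p,\rho q;h)}$ is rational. By Lemma~\ref{lem:cylinder}(1) we may therefore assume that $p,q\in Z$. Put
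$$
\Delta_{pq}(z)=\sum_{h\in D(p,q)\backslash\{1\}}\Big(z^{d(p,q;h)}-z^{d_Y(\rho p,\rho q;h)+2}\Big).
$$
The sets $D(p,q)$ and $D(q,p)^{-1}$ have at most the identity in common, so Lemma~\ref{lem:cylinder}(3) gives $\mathsf{F}_{pq}\equiv\Delta_{pq}+\Delta_{qp}$. On $D(p,q)\backslash\{1\}$ the function $d_Y-\ell$ is constant, by Lemma~\ref{lem:Y}(2). On the same set, $d-\ell$ is the least number of idle edges in a directed walk in $Z$ from $p$ to $q$ with the given value.

Suppose that $(p,q)$ is not spanning. By Lemma~\ref{lem:Z}(1) the function $d-\ell$ is also constant on this set. Furthermore, $D(p,q)$ is in bijection with the regular language of words of directed walks from $p$ to $q$, and the bijection changes lengths by a constant. Hence $\Delta_{pq}\equiv0$.

Suppose that $(p,q)$ is spanning and $D(p,q)\neq\emptyset$. Since $\sum_{g\in M}z^{\ell(g)}$ is rational, Lemma~\ref{lem:Z}(2) gives
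$$
\Delta_{pq}(z)\equiv(1-z)z^{a+b}\sum_{g\in R}z^{5\ell(g)}.
$$
The sets $R_1$ and $R_2$ have rational series, by (C2). So $\Delta_{pq}\equiv0$ unless $(p,q)=(\alpha,\omega)$. In that case $a+b=20$ and $R=R_1\cup R_2$, and the result follows from inclusion--exclusion and Proposition~\ref{prop:tests}.
\end{proof}

\section{From labelled graphs to groups}\label{sec:group}

In this section we build a Cayley graph by gluing copies of the lift of $X$ along single vertices, and we deduce the main results. The gluing preserves regularity of geodesics, and it makes the growth rate depend on a value of $\mathsf{F}_{\alpha\omega}$.

\subsection{The generating set}

Let $Q$ be the vertex set of $X$, and let $N=|Q|-1$. Let $F_N$ be free on symbols $y_p$, for $p\in Q\backslash\{o\}$, and put $y_o=1$. Let
$$
G=H*F_N.
$$
For a step $e$ of $X$ from $p$ to $q$ carrying the label $s$, define $\varphi(e)=y_p^{-1}sy_q$. Let $\Sigma$ be the set of nontrivial elements of this form. It is finite and symmetric. The loops at $o$ generate $H$, and the rungs of the two cylinders then give every $y_p$. So $\Sigma$ generates $G$. By the normal form for free products, an element $\varphi(e)\in\Sigma$ determines the triple $(p,s,q)$.

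Let $P(z)$ be the $Q\times Q$ matrix $(\mathsf{F}_{pq}(z))-I$. Let $J$ be the $Q\times Q$ matrix with entries $0$ on the diagonal and $1$ elsewhere, and let $\one$ be the column vector of ones.

\begin{prop}\label{prop:gluing}
The geodesic language of $(G,\Sigma)$ is regular, and the growth series is
\begin{equation}\label{eq:growth}
\mathsf{G}(z)=1+\frac1N\sum_{n\geq1}\one^{\mathsf T}\big(JP(z)\big)^n\one.
\end{equation}
\end{prop}

\begin{proof}
For a coset $gH$, the map $(h,p)\mapsto ghy_p$ embeds the lift of $X$, with loops and repeated edges discarded, in the Cayley graph. We call the image the \textit{piece} of $gH$, and we say that $ghy_p$ has \textit{type} $p$ in this piece. An element $g\in G$ lies in exactly one piece with each type $p$, namely the piece of $gy_p^{-1}H$, and these $|Q|$ pieces are distinct. If the step $e$ begins at $p$, then the edge from $g$ to $g\varphi(e)$ lies in the piece where $g$ has type $p$.

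The incidence graph of elements and pieces has vertex set $G\sqcup G/H$, with $g$ joined to $gy_p^{-1}H$ for each $p\in Q$. This is the Bass--Serre tree of $G$, viewed as the fundamental group of a graph of groups with two vertices, carrying the groups $1$ and $H$, and with $|Q|$ edges between them (see~\cite{Ser}). It follows that a path which leaves a piece can return to it only at the vertex where it left. Hence a path in the Cayley graph is geodesic if and only if each of its maximal subpaths lying in a single piece is geodesic in that piece.

Consecutive letters $\varphi(e)\varphi(e')$ lie in the same piece exactly when $e$ ends where $e'$ begins. So a word over $\Sigma$ is geodesic if and only if it has no factor $\varphi(e_1)\cdots\varphi(e_n)$ with $e_1\cdots e_n$ a non-geodesic walk in $X$. By Theorem~\ref{thm:regular} this is a regular condition.

The path in the tree from $1$ to an element $g\neq1$ gives a unique expression
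$$
g=(y_{p_1}^{-1}h_1y_{q_1})\cdots(y_{p_n}^{-1}h_ny_{q_n})
$$
in which $(h_j,q_j)\neq(1,p_j)$ and $q_j\neq p_{j+1}$ for all $j$. The length of $g$ is $\sum_jd(p_j,q_j;h_j)$. Therefore $\mathsf{G}=1+\sum_{n\geq1}\one^{\mathsf T}P(JP)^{n-1}\one$, and~\eqref{eq:growth} follows because $\one^{\mathsf T}J=N\one^{\mathsf T}$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:gluing} and the Myhill--Nerode theorem.

For (2), let $r\in(0,1)$ be the radius of convergence of the growth series of $(H,S)$. This series is rational with nonnegative coefficients, so it tends to infinity as $z$ increases to $r$. Since $\ell(h)\leq d(p,q;h)\leq\ell(h)+4$, every entry of $P(z)$ is finite and positive for $0<z<r$, and tends to infinity as $z$ increases to $r$. Also $P(0)=0$.

By the Perron--Frobenius theorem, the spectral radius of the positive matrix $JP(z)$ therefore increases continuously and strictly from $0$ to $\infty$ on the interval $(0,r)$. Let $z_0\in(0,r)$ be the point where it equals $1$. By~\eqref{eq:growth}, $z_0$ is the radius of convergence of $\mathsf{G}(z)$. We also have $\det(I-JP(z_0))=0$.

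Suppose that $z_0$ is algebraic. Let $P_t$ be the matrix obtained from $P(z_0)$ by replacing the entries in positions $(\alpha,\omega)$ and $(\omega,\alpha)$ with an indeterminate $t$. By Theorem~\ref{thm:series} all its other entries are algebraic. Hence
$$
\chi(t)=\det(I-JP_t)
$$
is a polynomial with algebraic coefficients, and it vanishes at $t=\mathsf{F}_{\alpha\omega}(z_0)$. The nonnegative matrix $JP_0$ is entrywise at most the positive matrix $JP(z_0)$, and differs from it. So its spectral radius is less than $1$, and $\chi(0)\neq0$. Thus $\chi$ is not the zero polynomial, and $\mathsf{F}_{\alpha\omega}(z_0)$ is algebraic.

The series $\sum_n\binom{2n}{n}^2z^{10n+5}$ enumerates the subset $\theta(R_1\cap R_2)$ of $H$ by length, so it converges for $|z|<r$. Its radius of convergence is $16^{-1/10}$, and so $z_0^{10}<1/16$. We may now evaluate the last identity of Theorem~\ref{thm:series} at $z_0$. It shows that $\sum_n\binom{2n}{n}^2z_0^{10n}$ is algebraic, contrary to Theorem~\ref{thm:schneider}. Hence the growth rate $1/z_0$ is transcendental.
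\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The geodesic growth series is the generating function of a regular language. Suppose that $\mathsf{G}(z)$ is D-finite. Since its coefficients are rational, it satisfies a nonzero linear differential equation with coefficients in $\QQ[z]$. Its singularities are then zeros of the leading coefficient, and so are algebraic. But $z_0$ is a singularity by Pringsheim's theorem. This contradiction proves (1), as algebraic series are D-finite.

The failure of any one of (2), (3) and (4) would make $\mathsf{G}(z)$ rational. This is immediate for (2). For (3) it follows from Proposition~\ref{prop:normalform}. For (4) it is \cite[Theorem~3.6]{GK}, which states that a group with finitely many extended cone types has rational growth series.
\end{proof}

\begin{rem}
We close with two observations.
\begin{enumerate}
\item There are also one-ended examples. Generate $G\times\ZZ$ by $\Sigma$ together with the two generators of $\ZZ$. The geodesics are the shuffles of geodesics in the factors, so they form a regular language. The growth series is multiplied by $(1+z)/(1-z)$, which leaves the growth rate unchanged.
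\item Belk, Bleak, Matucci and Zaremsky~\cite[\S4]{BBMZ} raise the possibility that finiteness of the set of cone types is equivalent to finiteness of the set of \textit{types of atoms}, and they observe that the latter implies rational growth. By that observation and Theorem~\ref{thm:main}, the two properties are not equivalent for a fixed generating set.
\end{enumerate}
\end{rem}

\end{document}
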